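\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Monotone Paths on Hanner Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monotone path polytope (MPP) records the paths that the shadow vertex simplex method can follow on a polytope. For generic linear functionals, Billera and Sturmfels computed it for simplices and cubes, and Black and De Loera computed it for cross-polytopes. We determine the MPP of every face of every Hanner polytope for every functional, generic or not. A single rule about parallelograms gives the face lattice, and we find the vertices, facets, and defining inequalities. We also prove a converse: a $d$-polytope is affinely a face of a Hanner polytope if and only if none of its coherent monotone paths has more than $d$ edges. For cross-polytopes we obtain the $f$-vector, the diameter, and the flip diameter in every direction.
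\end{abstract}

\maketitle

\section{Introduction}

Billera and Sturmfels \cite{BS} attached to every projection of polytopes a third polytope, its \emph{fiber polytope}. When the projection is a linear functional $\varphi$ on $P$, the result is the \emph{monotone path polytope} $MPP_\varphi(P)$. Its vertices are the \emph{coherent} monotone paths, those that form the lower boundary of some planar shadow of $P$. Its faces are the coherent \emph{cellular strings}, in which the edges of a path are replaced by faces of any positive dimension, called cells. Section \ref{sec:bg} has the precise definitions.

Coherence is understood for only a few families. These include simplices and cubes \cite{BS}, the paths on second hypersimplices \cite{Pou}, and, for special functionals, cyclic polytopes \cite{ADRS}, $S$-hypersimplices \cite{MSS} and polymatroids \cite{BSa}. Black \cite{Thesis} counted paths on pyramids and on products with a simplex; see \cite{JP} for a recent account. The work closest to ours is that of Black and De Loera \cite[Theorem 1.1]{BD} on the cross-polytope $\diamond^n=\conv(\pm e_1,\dots,\pm e_n)$. They assume that $\varphi$ is \emph{generic}, meaning injective on the vertices. They show that a proper string is coherent exactly when its endpoints are its only antipodal pair, and they deduce a full description of the MPP, which they call the signohedron.

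We remove the genericity assumption and pass from cross-polytopes to a much larger class. \emph{Hanner polytopes} are built from $[-1,1]$ by products and free sums $H_1\oplus H_2=\conv(H_1\times 0\,\cup\, 0\times H_2)$. Call a polytope a \emph{Hanner face} if it is affinely isomorphic to a nonempty face, proper or not, of a Hanner polytope. This class contains simplices, cubes and cross-polytopes, and it is closed under products and joins. Consider four distinct vertices with
\begin{equation}\label{eq:par}
u+v=u'+v',\qquad \varphi(u')\le\varphi(u)\le\varphi(v)\le\varphi(v').
\end{equation}
A cellular string $S$ obeys the \emph{parallelogram rule} if, whenever \eqref{eq:par} holds and $u,v$ lie on $S$, the vertices $u',v'$ also lie on $S$, and all four lie in one cell if $\varphi(u')<\varphi(u)$. For a path and a generic $\varphi$, this says that the path never visits both middle vertices of a parallelogram. Write $\dim S$ for the dimension of the affine hull of $S$. Our main result is the following.

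\begin{theorem}\label{main}
Let $P$ be a Hanner face of dimension $d\ge1$ with vertex set $V$, and let $\varphi$ be any non-constant affine function on $P$, scaled so that $\varphi(P)=[-1,1]$.
\begin{enumerate}
\item[(a)] A cellular string is coherent if and only if it obeys the parallelogram rule. Hence these strings, ordered by inclusion, form the poset of nonempty faces of $MPP_\varphi(P)$. Moreover, such a string is the lower boundary of a shadow with any prescribed strictly increasing sequence of slopes.

\item[(b)] The face given by a coherent string $S=(F_1,\dots,F_k)$ has dimension $\dim S-k$. In particular, the facets are the coherent strings with $(k,\dim S)=(1,d-1)$ or $(2,d)$. If $\varphi$ is generic, the face is affinely isomorphic to $\prod_j MPP_\varphi(F_j)$.

\item[(c)] The vertices of a coherent path are affinely independent, so it has at most $d$ edges. If $\varphi$ is generic, the coherent paths with $d$ edges span the maximal simplices of a triangulation $\Delta_\varphi$ of $P$.

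\item[(d)] Let $\tilde\varphi$ be any generic function that breaks the ties of $\varphi$, and let $\lambda_v(x)$ be the barycentric coordinates of $x\in P$ in $\Delta_{\tilde\varphi}$. Then
\[
MPP_\varphi(P)=\Big\{x\in P:\ \varphi(x)=0,\ \ \sum_{v\in V}\lambda_v(x)\,|\varphi(v)-t|\ge\frac{1+t^2}{2}\ \text{ for all } t\in\varphi(V)\Big\}.
\]

\item[(e)] Conversely, let $Q$ be any $d$-polytope. Every generic functional has a coherent path on $Q$ with at least $d$ edges. If $Q$ is not a Hanner face, then some generic functional has a coherent path with more than $d$ edges, and each of (a), (b) and (c) fails for $Q$.
\end{enumerate}
\end{theorem}

The assertion about slopes matters in (e), since the parallelogram rule by itself also describes coherence on other polytopes, such as generic polygons. For the cube and the sum of the coordinates, (d) amounts to Rado's description of the permutahedron \cite{Rado}.

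We have no closed formulas for the $f$-vector or the diameter on a general Hanner face. On the cross-polytope we do, and they extend the formulas of \cite[Theorem 1.1]{BD} to all functionals.

\begin{theorem}\label{cross}
Let $n\ge3$, and let $\varphi(e_i)=a_i$ define a nonzero linear functional on $\diamond^n$. After sign changes and scaling, $a_i\geq 0$ and $\max_i a_i=1$. Let $z$ and $r$ be the multiplicities of $0$ and $1$ among the $a_i$. Let $m_1,\dots,m_p$ be the multiplicities of the other values, listed by increasing value. Let $c$ be the number of distinct values, not counting the value $1$ if $r=1$.
\begin{enumerate}
\item[(a)] A string other than $(\diamond^n)$ is coherent if and only if it contains no antipodal pair, or its antipodal pairs are exactly the $r$ pairs $\pm e_i$ with $a_i=1$.

\item[(b)] Put $y=1+1/q$, $D_m=(1+2q)^m-2(1+q)^m+1$, and
\[
A=\big(1+y((1+2q)^z-1)\big)\prod_{j=1}^p\big(1+2y((1+q)^{m_j}-1)+y^2D_{m_j}\big).
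\]
Then
\[
\sum_{i=0}^{n-1} f_i(MPP_\varphi(\diamond^n))\,q^i=q^{n-1}+q^{r-1}\big(A-(1+2q)^{n-r}\big)+q^{-2}D_rA.
\]

\item[(c)] The diameter of $MPP_\varphi(\diamond^n)$ is $2c+|\{j:m_j\ge2\}|+\varepsilon$, where $\varepsilon=0,-1,1$ for $r=1$, $r=2$, $r\ge3$ respectively.

\item[(d)] The number of monotone paths is
\[
r^2(2z+1)\prod_{j}(m_j+1)^2-r-r^2\sum_j m_j\prod_{l>j}(m_l+1)^2.
\]
The flip graph has diameter $2c+1$ if the smallest $a_i$ is positive and repeated, and $2c$ otherwise. The greatest flip distance from a path to the set of coherent paths is $c-1$.
\end{enumerate}
\end{theorem}

The signohedron is the case $z=0$, $r=m_1=\dots=m_p=1$, where $c=n-1$ and $A=(3+2q)^{n-1}$. For centrally symmetric polytopes in general, Theorem \ref{main} gives an extremal characterization of Hanner polytopes.

\begin{cor}\label{cor:cs}
Every centrally symmetric polytope of dimension $d\ge2$ has a planar projection with at least $2d$ vertices. It has none with more than $2d$ vertices if and only if it is affinely a Hanner polytope.
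\end{cor}

Coherent paths are the paths taken by the shadow vertex pivot rule. Well-chosen shadows are small on many lattice polytopes \cite{Small}, while Black and Xue \cite{BX} recently found linear programs on which every coherent path is exponentially long. Theorem \ref{main} settles the opposite extreme by identifying the polytopes on which the worst shadow is as small as the dimension permits.

\section{Background}\label{sec:bg}

We follow \cite{Zie} for polytopes. Throughout, $P$ is a $d$-polytope with vertex set $V$, affine functions are defined on its affine hull, and $\varphi(P)=[-1,1]$ unless we say otherwise. A generic $\tilde\varphi$ \emph{breaks the ties} of $\varphi$ if $\varphi(u)<\varphi(v)$ implies $\tilde\varphi(u)<\tilde\varphi(v)$ for $u,v\in V$.

\begin{defn}
The polytope $MPP_\varphi(P)$ is the set of mean values $\frac12\int_{-1}^1\gamma(t)\,dt$ of the sections $\gamma:[-1,1]\to P$ of $\varphi$.
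\end{defn}

\begin{defn}
A \emph{cellular string} is a sequence of faces $S=(F_1,\dots,F_k)$ with $\varphi(F_j)=[t_{j-1},t_j]$, where $-1=t_0<\dots<t_k=1$, such that the $\varphi$-maximal face of $F_j$ is the $\varphi$-minimal face of $F_{j+1}$. Strings are ordered by inclusion of their unions. A \emph{monotone path} is a string of edges. For an affine function $\psi$, put
\[g_\psi(t)=\min\{\psi(x):x\in P,\ \varphi(x)=t\}.\]
The graph of $g_\psi$ is the lower boundary of the \emph{shadow} $(\varphi,\psi)(P)$. The preimages of its edges form a string, which we say $\psi$ \emph{selects}. A string is \emph{coherent} if some $\psi$ selects it.
\end{defn}

Let $V(S)$ be the set of vertices on $S$. Those with $\varphi$-value in $[t_{j-1},t_j]$ are exactly the vertices of $F_j$. Let $\mathcal G_S$ be the set of continuous functions on $[-1,1]$ that are affine on each $[t_{j-1},t_j]$, with strictly increasing slopes. For $g\in\mathcal G_S$, a function $\psi$ selects $S$ and has $g_\psi=g$ if and only if
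\begin{equation}\label{eq:select}
\psi=g\circ\varphi\ \text{ on } V(S),\qquad \psi>g\circ\varphi\ \text{ on } V\setminus V(S).
\end{equation}
Necessity is clear. For sufficiency, let $\ell_j$ be the $j$th affine piece of $g$. Then $\psi-\ell_j\circ\varphi$ is nonnegative on $V$ and vanishes exactly at the vertices of $F_j$.

\begin{theorem*}[{Billera and Sturmfels \cite{BS}; see \cite[Chapter 9]{Zie}}]
The set $MPP_\varphi(P)$ is a polytope of dimension $d-1$, on which $\psi$ has minimum $\frac12\int_{-1}^1g_\psi$. Two functions are minimized on the same face if and only if they select the same string. This identifies the poset of nonempty faces with the poset of coherent strings, and the vertices with the coherent paths. The face of $S$ is the Minkowski sum $\sum_j\frac{t_j-t_{j-1}}2MPP_\varphi(F_j)$.
\end{theorem*}

In particular, a coherent path $v_0,\dots,v_k$ gives the vertex $\frac14\sum_j(t_j-t_{j-1})(v_{j-1}+v_j)$.

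For the converse we need two more results. Call $P$ \emph{separated} if for any two disjoint nonempty faces $F,G$ there is an affine $\theta:P\to[0,1]$ with $\theta=0$ on $F$ and $\theta=1$ on $G$. Hanner \cite{Han} showed that a centrally symmetric polytope is separated exactly when the norm it defines has the $3.2$ intersection property (see also \cite{Lima}). Hansen and Lima classified these norms.

\begin{theorem*}[Hanner \cite{Han}; Hansen and Lima \cite{HL}]
A centrally symmetric polytope of positive dimension is separated if and only if it is affinely a Hanner polytope.
\end{theorem*}

\begin{theorem*}[Seinsche \cite{Sei}]
If a graph with at least two nodes has no induced path on four nodes, then it or its complement is disconnected.
\end{theorem*}

\section{Parallelograms: Monotone Paths on Hanner Faces}\label{sec:hanner}

This section proves parts (a)--(d) of Theorem \ref{main}. A \emph{move} on a multiset of vertices replaces a pair $u,v$ by a pair $u',v'$ as in \eqref{eq:par}. It is \emph{strict} if $\varphi(u')<\varphi(u)$. Moves preserve the size and the sum of a multiset, and the reverse of a non-strict move is again a move.

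For a convex function $g$, the \emph{weight} of a multiset $M$ is $\sum_{v\in M}g(\varphi(v))$. A non-strict move preserves the weight. A strict move preserves it if $g$ is affine on $[\varphi(u'),\varphi(v')]$, and increases it otherwise. This gives a version for strings of the obstruction in \cite[Section 2]{BD}.

\begin{lemma}\label{lem:nec}
On any polytope, a coherent string obeys the parallelogram rule.
\end{lemma}

\begin{proof}
Let $\psi$ select $S$, put $g=g_\psi$, and suppose \eqref{eq:par} holds with $u,v\in V(S)$. Then
\[\psi(u)+\psi(v)=g(\varphi(u))+g(\varphi(v))\le g(\varphi(u'))+g(\varphi(v'))\le\psi(u')+\psi(v').\]
The two ends are equal, so $u',v'\in V(S)$. If the move is strict, then $g$ is affine on $[\varphi(u'),\varphi(v')]$, and so the four vertices lie in one cell.
\end{proof}

For generic $\varphi$, call a multiset \emph{straight} if it admits no move. Every move is then strict and increases $\sum_{v\in M}\varphi(v)^2$, so any multiset can be straightened by finitely many moves. The next lemma shows that the outcome is unique. In the language of \cite{Stu}, from which we borrow this method, the moves form a quadratic Gr\"obner basis for the vertex set. Related bases that use all lattice points appear in \cite{KOS}.

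\begin{lemma}\label{lem:straight}
Let $P$ be a Hanner face and $\varphi$ generic. Two straight multisets with the same size and the same sum are equal.
\end{lemma}

\begin{proof}
Let $P$ be a face of a Hanner polytope $H$. Extend $\varphi$ to $H$ and perturb it to be generic there, keeping its order on $V$. A move in $H$ that starts in $P$ stays in $P$, because $P$ is a face. So we may assume that $P=H$ and that $\varphi$ is linear. We use induction on the dimension, the case of a segment being clear.

Suppose $H=H_1\times H_2$ and $\varphi=\varphi_1+\varphi_2$, and let $M$ be straight. Two elements $(x,y),(\bar x,\bar y)$ with $\varphi_1(x)<\varphi_1(\bar x)$ and $\varphi_2(y)>\varphi_2(\bar y)$ could be moved to $(x,\bar y),(\bar x,y)$. So $M$ can be listed as $(x_1,y_1),(x_2,y_2),\dots$ with both $\varphi_1(x_i)$ and $\varphi_2(y_i)$ weakly increasing. A move from $x_i,x_j$ to $x',x''$, where $i<j$, would lift to a move from $(x_i,y_i),(x_j,y_j)$ to $(x',y_i),(x'',y_j)$. Hence the first projection of $M$ is straight, and likewise the second. By induction, the size and sum of $M$ determine both projections, and the sorting determines how they are paired.

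Suppose $H=H_1\oplus H_2$. Let $q_i$ be the top vertex of $H_i$, with $\varphi(q_1)>\varphi(q_2)$. Let $M,N$ be straight with the same size and sum, and let $M_i,N_i$ be their parts in $H_i$. These are straight, and $M_i$ and $N_i$ have the same sum. By induction it suffices to show $|M_2|=|N_2|$.

Every Hanner polytope carries a linear functional with values $\pm1$ on its vertices: use that of one factor for a product, and add the two for a free sum. Applying it to the common sum gives $|M_2|\equiv|N_2|\pmod 2$. If, say, $|M_2|<|N_2|$, add copies of the pair $-q_2,q_2$ to $M_2$ until the sizes agree. The result is straight in $H_2$, since no move starts from a top or bottom vertex. By induction it equals $N_2$. Then $N$ admits the move from $\pm q_2$ to $\pm q_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $S$ obey the rule and let $g\in\mathcal G_S$. By Lemma \ref{lem:nec}, it remains to solve \eqref{eq:select}. Consider the cone of affine dependences $(\mu_v)_{v\in V}$ with $\mu_v\ge0$ outside $V(S)$. By Motzkin's transposition theorem, \eqref{eq:select} is solvable if every such $\mu$ has $\sum_v\mu_vg(\varphi(v))\le0$, with equality only when $\mu$ is supported on $V(S)$. Hanner polytopes have integer vertices, so the cone is generated by integer vectors, and it is enough to check those.

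Thus let $M,N$ be multisets with the same size and sum, where $M$ is supported on $V(S)$. We must show that $N$ weighs at most as much as $M$, with equality only if $N$ is supported on $V(S)$. Let $\tilde\varphi$ break the ties of $\varphi$. Every move for $\tilde\varphi$ is a move for $\varphi$, so by Lemma \ref{lem:straight} there are sequences of moves from $M$ and from $N$ to a common multiset $R$.

By the rule, the sequence from $M$ stays in $V(S)$, and each of its strict moves takes place within a cell. So $R$ is supported on $V(S)$ and has the same weight as $M$. The sequence from $N$ never decreases the weight, which proves the inequality.

If equality holds, every move in the sequence from $N$ preserves the weight. Follow it backwards from $R$, and consider a move from $u,v$ to $u',v'\in V(S)$. If it is non-strict, the rule applied to its reverse gives $u,v\in V(S)$. If it is strict, then $g$ is affine on $[\varphi(u'),\varphi(v')]$, so $u'$ and $v'$ lie in one cell. That cell is a face containing $(u+v)/2$, so it contains $u$ and $v$. Hence $N$ is supported on $V(S)$.
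\end{proof}

The freedom to choose slopes now determines the dimensions of the faces.

\begin{proof}[Proof of Theorem \ref{main}(b)]
If the face has dimension $e$, the affine functions that select $S$ form a relatively open cone of dimension $d+1-e$. On this cone $\psi\mapsto g_\psi$ is linear. By (a) its image is $\mathcal G_S$, which has dimension $k+1$. By \eqref{eq:select} its fibers have dimension $d-\dim S$. Therefore $e=\dim S-k$. Setting $e=d-2$ gives the facets.

Let $\varphi$ be generic. Straightening a multiset supported on $V(S)$ uses only moves inside cells. By Lemma \ref{lem:straight}, the affine dependences on $V(S)$ are therefore spanned by those supported on single cells. So a function on $V(S)$ that is affine on each cell is affine. Consecutive cells share one vertex and other pairs are disjoint, so such functions form a space of dimension $1+\sum_j\dim F_j$. Thus $\dim S=\sum_j\dim F_j$ and $e=\sum_j(\dim F_j-1)$. The Minkowski sum that describes the face is therefore direct.
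\end{proof}

The next lemma holds for all polytopes and will also be used for the converse. For a convex $g:\R\to\R$ and $x\in P$, let
\[\hat g(x)=\max\Big\{\sum_{v\in V}\mu_v\,g(\varphi(v)):\ \mu\ge0,\ \sum_v\mu_v=1,\ \sum_v\mu_vv=x\Big\}.\]
This is the least concave function on $P$ that is at least $g\circ\varphi$. Its domains of linearity form a regular subdivision $\Delta^g$ of $P$.

\begin{lemma}\label{lem:triang}
Let $P$ be any $d$-polytope and $\varphi$ generic. Some coherent path has at least $d$ edges. If none has more, then those with $d$ edges span the maximal simplices of a triangulation $\Delta_\varphi$, and its barycentric coordinates satisfy
\begin{equation}\label{eq:env}
\hat g(x)=\sum_{v\in V}\lambda_v(x)\,g(\varphi(v))\qquad\text{for all convex } g \text{ and all } x\in P.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be strictly convex, and let $C$ be the vertex set of a maximal cell of $\Delta^g$. There is an affine $\psi$ with $\psi\ge g\circ\varphi$ on $V$ and equality exactly on $C$. For $v\in C$, let $\ell$ be a supporting line of $g$ at $\varphi(v)$. Then $v$ is the unique minimizer of $\psi-\ell\circ\varphi$ on $P$. This remains true when $\psi$ is perturbed slightly so as to select a path, and that path then contains $v$. So $C$ lies on a coherent path. As $|C|\ge d+1$, the first claim follows.

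If no coherent path has more than $d$ edges, then $|C|=d+1$ always. So $\Delta^g$ is a triangulation whose maximal simplices are spanned by coherent paths. A triangulation is unchanged by small changes of the heights, and the strictly convex functions form a convex set. Hence $\Delta^g$ is the same triangulation $\Delta_\varphi$ for all of them. This gives \eqref{eq:env} for strictly convex $g$, and by continuity for all convex $g$.

Finally, let $\psi$ select a path with $d$ edges. Bending each edge of $g_\psi$ slightly downwards gives a strictly convex $g$ with $\psi\ge g\circ\varphi$ on $V$ and equality exactly on the path. So the path spans a simplex of $\Delta_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
A coherent path $S$ with $k$ edges gives a vertex of the MPP, so $\dim S=k$ by (b). Now apply Lemma \ref{lem:triang}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
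For $\epsilon>0$, the function $\varphi+\epsilon\tilde\varphi$ orders $V$ as $\tilde\varphi$ does. By (a) it has the same coherent paths, and hence the same triangulation. Letting $\epsilon\to0$ shows that \eqref{eq:env} holds for $\varphi$ with the coordinates of $\Delta_{\tilde\varphi}$.

Let $x$ be the mean of a section $\gamma$, so that $\varphi(x)=0$. For $g(s)=|s-t|$, Jensen's inequality gives
\[\hat g(x)\ge\frac12\int_{-1}^1\hat g(\gamma(s))\,ds\ge\frac12\int_{-1}^1|s-t|\,ds=\frac{1+t^2}2.\]
Conversely, let $x$ satisfy the stated conditions and let $\psi$ be affine. The function $g_\psi$ is an affine function plus a nonnegative combination of the functions $|s-t|$ with $t\in\varphi(V)$. Therefore
\[\psi(x)=\sum_v\lambda_v(x)\psi(v)\ge\sum_v\lambda_v(x)g_\psi(\varphi(v))\ge\frac12\int_{-1}^1g_\psi.\]
The right side is the minimum of $\psi$ on the MPP, so no hyperplane separates $x$ from the MPP.
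\end{proof}

The left side of each inequality in (d) is concave, so it is the minimum of its affine pieces. Thus (d) amounts to one linear inequality for each $t\in\varphi(V)$ and each maximal simplex of $\Delta_{\tilde\varphi}$.

\section{Separation: Polytopes with Only Short Coherent Paths}\label{sec:converse}

To prove Theorem \ref{main}(e), we show that short paths force separation, and then we classify separated polytopes without assuming central symmetry. The first step rests on the additivity of concave envelopes, an idea familiar from Choquet theory \cite{Phe}.

\begin{prop}\label{prop:sep}
Suppose that, for every generic functional, all coherent paths on the $d$-polytope $P$ have at most $d$ edges. Then $P$ is separated.
\end{prop}

\begin{proof}
There are finitely many triangulations with vertices in $V$. So any affine $\varphi$, normalized or not, is a limit of generic functions with a common triangulation, and \eqref{eq:env} passes to the limit. In particular, $g\mapsto\hat g$ is additive for every $\varphi$.

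Let $F,G$ be disjoint faces. Choose affine functions $f_1,f_2\ge0$ on $P$ that vanish on $F$ and $G$ respectively and satisfy $f_1+f_2\ge1$. Put
\[\psi=\tfrac12(f_1+f_2-1),\qquad\varphi=f_1-\psi,\qquad g_1(t)=\max(0,-t),\qquad g_2(t)=\max(0,t-1).\]
The functions $\psi$, $\psi+\varphi=f_1$ and $\psi+1-\varphi=f_2$ are nonnegative, so $\psi\ge(g_1+g_2)\circ\varphi$. By additivity, $\hat g_1\le\psi-\hat g_2$. The left side is concave and the right side is convex, so some affine $\psi_1$ lies between them. With $\psi_2=\psi-\psi_1$ we have $\psi_i\ge g_i\circ\varphi$ for $i=1,2$.

Set $f_1'=\psi_1+\varphi$ and $f_2'=\psi_2+1-\varphi$. Then
\[0\le f_i'\le f_i,\qquad f_1'+f_2'-1=\tfrac12(f_1+f_2-1).\]
Iterating gives two decreasing sequences. Their limits are nonnegative affine functions with sum $1$ that vanish on $F$ and $G$ respectively.
\end{proof}

From here through Theorem \ref{thm:class}, let $P$ be separated and of positive dimension. Place it at height one in $\R^{d+1}$, so that affine functions become linear. A \emph{cut} is a non-constant affine function with values in $\{0,1\}$ on $V$. Separating a facet from each vertex outside it shows that the facet is the zero set of a cut. We call these cuts \emph{atoms}. The atoms embed $P$ in a unit cube, so a point of $P$ at which all atoms are integers is a vertex.

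\begin{lemma}\label{lem:cuts}
The following hold.
\begin{enumerate}
\item[(i)] An affine function with nonnegative integer values on $V$ is a sum of atoms.
\item[(ii)] Let $F$ be a nonempty face and $v,w\in V$. If $s(v)\ge s(w)$ for every atom $s$ vanishing on $F$, then $u+v-w\in V$ for some vertex $u$ of $F$.
\item[(iii)] For disjoint nonempty faces $F,G$, some cut equals $0$ on $F$ and $1$ on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the function is nonzero, its zero set lies in a facet. Subtract the atom of that facet and repeat.

(ii) A large multiple $x$ of a relative interior point of $F$ has $x+v-w\in\cone P$. Choose $x\in\cone F$ of least height $h$ such that $y=x+v-w\in\cone P$. If $h>0$, the smallest faces containing $x/h$ and $y/h$ are disjoint, since otherwise we could subtract a small multiple of a common vertex. A function $\theta$ separating them gives $h=\theta(y-x)=\theta(v)-\theta(w)\le1$.

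Adding $1-h$ times a point of $F$, we obtain $x\in F$ with $x+v-w\in P$. Let $u$ be a vertex of the smallest face containing $x$. An atom with $s(v-w)=-1$ equals $1$ at $x$, and hence at $u$. So all atoms are nonnegative integers at $u+v-w$, which is therefore a vertex.

(iii) Enlarge $F,G$ to a maximal disjoint pair, and let $\theta$ separate them. Suppose $0<\theta(v)<1$ for a vertex $v$. By maximality, the smallest face containing $F$ and $v$ contains a vertex $w$ of $G$. An atom vanishing on $F$ and at $v$ vanishes at $w$, so (ii) applies. But then $\theta(u+v-w)=\theta(v)-1<0$, a contradiction.
\end{proof}

Let $\Gamma$ be the graph on the atoms in which $s$ and $s'$ are adjacent if $s+s'\le1$ on $P$. Graphs without induced four-node paths also occur in Reisner's description of Hanner polytopes \cite{Rei}, although there the nodes are coordinates.

\begin{lemma}\label{lem:p4}
The graph $\Gamma$ has no induced path on four nodes.
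\end{lemma}

\begin{proof}
Suppose $s_1,s_2,s_3,s_4$ is one, and label each vertex of $P$ by the values of these atoms. The three non-adjacent pairs give vertices $p,q,r$ labeled $1001$, $1010$, $0101$. Lemma \ref{lem:cuts}(ii) gives vertices $p'$ and $q'=p'+q-p$ in the facet $s_1=0$. Their labels must be $0001$ and $0010$. Applying it again gives vertices $p''$ and $r'=p''+r-p'$ in the facet $s_4=0$. Their labels must be $0000$ and $0100$.

Now $q',r',p''$ lie in the face $s_1=s_4=0$, and $p,q,r$ lie in the face $s_1+s_2=s_3+s_4=1$. These faces are disjoint because $s_2+s_3\le1$. Their affine hulls meet at $q'+r'-p''=q+r-p$, contradicting separation.
\end{proof}

For a cut $\theta$, every atom $s\le\theta$ is adjacent to every atom $s'\le1-\theta$. Both kinds exist by Lemma \ref{lem:cuts}(i), so they all lie in one component of $\Gamma$. We say that $\theta$ \emph{belongs} to this component. Two cuts with $\theta+\theta'\le1$ belong to the same component.

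The \emph{layer} of a component $K$ through a vertex $p$ is the set of points of $P$ that agree with $p$ on all atoms in $K$. It equals the face cut out by the atoms in $K$ that vanish at $p$. Indeed, if $s\in K$ and $s(p)=1$, then $1-s$ is a sum of such atoms. Cuts belonging to $K$ are constant on its layers.

\begin{lemma}\label{lem:layer}
Let $Y$ be a layer of a component $K$. A cut that does not belong to $K$ is non-constant on $Y$. Consequently, if two vertices $v,w$ lie in a common layer of $K$, then $Y$ contains vertices $u$ and $u+v-w$.
\end{lemma}

\begin{proof}
If the first claim fails, some atom $t\notin K$ vanishes on $Y$. By Lemma \ref{lem:p4} and Seinsche's theorem, $K$ splits into nonempty sets $A,B$ with every atom of $A$ adjacent to every atom of $B$. Write $1$ as a sum of atoms from $K$, and let $\theta$ be the sum of those in $A$. Then $s\le\theta$ for all $s\in A$, and $s\le1-\theta$ for all $s\in B$. So $\theta$ is a cut belonging to $K$, and by symmetry we may assume $\theta=1$ on $Y$.

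Let $E$ be the face cut out by the atoms of $A$ that vanish on $Y$. Its vertices are those of $Y$ together with those where $\theta=0$. So $E$ is disjoint from the face $\theta=t=1$, which is nonempty because $t\notin K$. Let $\eta$ be a cut equal to $0$ on $E$ and $1$ on that face. Then $\theta-\eta$ is a cut, and it belongs to $K$ because $\theta-\eta\le\theta$. But $(\theta-\eta)+t\le1$, so $t\in K$, a contradiction.

Thus every atom vanishing on $Y$ lies in $K$, and the second claim follows from Lemma \ref{lem:cuts}(ii).
\end{proof}

\begin{lemma}\label{lem:product}
If $\Gamma$ is disconnected and has a component $K$ with at least three nodes, then $P$ is a product of two polytopes of positive dimension.
\end{lemma}

\begin{proof}
Fix a vertex $p$. We show that every layer of $K$ has a vertex that agrees with $p$ on all atoms outside $K$. Then, with the atoms as coordinates, $V$ is a Cartesian product, as required.

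For a set $T$ of atoms, let $Z_T$ be the face where they all vanish. If the claim fails, there is a minimal set $T$ of atoms outside $K$, all vanishing at $p$, such that $Z_T$ misses some layer $Y$ of $K$. Let $\alpha$ be a cut equal to $0$ on $Z_T$ and $1$ on $Y$, and pick $t\in T$. By Lemma \ref{lem:layer}, $\alpha$ belongs to $K$ and the face $\{\alpha=1,\,t=0\}$ is nonempty. Let $\eta$ be a cut equal to $1$ on this face and $0$ on the disjoint face $Z_{T\setminus t}$. Since $Z_{T\setminus t}$ meets every layer of $K$, the cut $\eta$ does not belong to $K$. All four terms in
\[2=\alpha+(1-t)+(1-\eta)+(t+\eta-\alpha)\]
are nonnegative. Expand them into atoms and group by component to obtain $2=f_1+\dots+f_l$, where $l\ge2$, each $f_i$ is nonzero, and $f_1$ comes from $K$. The two middle terms already sum to $2$ at $p$, so $f_1(p)=0$.

If some $f_i$ took the value $2$, the others would vanish on a layer of its component, contrary to Lemma \ref{lem:layer}. If some $f_i$ were identically $1$, the remaining atoms would sum to $1$ and so lie in one component, which would force $f_1=1$. So the $f_i$ are cuts in distinct components. Now $f_1(p)=0$ gives $l\ge3$. Also $l\ne3$, since otherwise $\sum_i(1-f_i)=1$ and the components would coincide. Hence $l\ge4$.

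If $l=4$, the identity also holds for the complements $1-f_i$. The cuts $f_1$ and $1-f_1$ are not both atoms, since they would then form a component with two nodes. So when $l=4$ we may assume that $f_1$ is a sum of two cuts. In every case we obtain
\[2=f_2+\zeta_1+\dots+\zeta_m,\qquad m\ge4,\]
where the cuts $\zeta_i$ do not belong to the component $L$ of $f_2$.

Take a layer of $L$ on which $f_2=0$. At each of its vertices exactly two of the $\zeta_i$ equal $1$, and these pairs are the edges of a graph on $\{1,\dots,m\}$. By Lemma \ref{lem:layer}, every node lies in some edge and none lies in all edges. So the graph is neither a triangle nor a star, and it has two disjoint edges. Thus two vertices of the layer differ in four of the $\zeta_i$. By Lemma \ref{lem:layer}, so do two vertices of a layer on which $f_2=1$. This is impossible, because only one $\zeta_i$ equals $1$ at each vertex there.
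\end{proof}

\begin{theorem}\label{thm:class}
Every separated polytope is a Hanner face.
\end{theorem}

\begin{proof}
Products of Hanner faces are Hanner faces. So are joins: every Hanner face is a proper face of a Hanner polytope, and the join of proper faces of $H_1$ and $H_2$ is a face of $H_1\oplus H_2$. Faces of separated polytopes are separated. By induction and the theorem of Hanner, Hansen and Lima, it therefore suffices to show that $P$ is a join, a nontrivial product, or centrally symmetric.

Suppose the complement of $\Gamma$ is disconnected. Then the atoms split into nonempty sets $A,B$ with every atom of $A$ adjacent to every atom of $B$. Each vertex lies in the face where all of $A$ vanishes or in the face where all of $B$ vanishes. Both faces are nonempty. Their linear spans meet only in $0$, since all atoms vanish on the intersection. So $P$ is their join.

Otherwise $\Gamma$ is disconnected, by Lemma \ref{lem:p4} and Seinsche's theorem. By Lemma \ref{lem:product} we may assume that every component is a pair $\{s,1-s\}$. Let $w$ and $v$ be the bottom and top vertices for a generic functional. Suppose $s(v)=s(w)$ for some atom, where we may take the common value to be $1$. Lemma \ref{lem:cuts}(ii) for the facet $s=0$ gives a vertex $u\ne w$ with $u+v-w\in V$. This vertex is higher than $v$, which is absurd. So $s(v)+s(w)=1$ for all atoms, and the reflection $x\mapsto v+w-x$ preserves $P$.
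\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(e)]
The first claim is in Lemma \ref{lem:triang}. If $Q$ is not a Hanner face, Proposition \ref{prop:sep} and Theorem \ref{thm:class} give a generic functional with a coherent path $S$ of $k>d$ edges. This violates (c), and it violates (b) because $\dim S-k<0$. The $k$ slopes of $S$ depend linearly on $\psi$ modulo constants, which ranges over a space of dimension $d$. So they cannot be prescribed freely, and (a) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cs}]
A centrally symmetric polygon with $k$ lower edges and no vertical edge has $2k$ vertices. So the lower bound follows from Lemma \ref{lem:triang}. Given a planar projection of a Hanner polytope, choose coordinates in which no edge is vertical. Its $k$ lower edges give a coherent string $S$, and $k\le\dim S\le d$ by Theorem \ref{main}(b). Conversely, if no projection has more than $2d$ vertices, the polytope is separated by Proposition \ref{prop:sep}, and so it is affinely a Hanner polytope.
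\end{proof}

\section{Ties: Monotone Paths on Cross-Polytopes in Every Direction}\label{sec:cross}

We finish by specializing to $\diamond^n$, with the notation of Theorem \ref{cross}.

\begin{proof}[Proof of Theorem \ref{cross}(a) and (b)]
The only parallelograms in $\diamond^n$ consist of two antipodal pairs. If a coherent string contains $\pm e_i$ with $a_i<1$, the rule puts this pair in one cell, which must be $\diamond^n$. For a pair with $a_i=1$, the rule asks only that the other such pairs be present. So Theorem \ref{main}(a) gives (a).

A string other than $(\diamond^n)$ is determined by its set $W$ of vertices with $\varphi=\pm1$, the set $U$ of its other vertices, and the set $B=\{t_1,\dots,t_{k-1}\}\subseteq\varphi(U)$. By (a) and Theorem \ref{main}(b), the coherent ones are those where $U$ has no antipodal pair and one of the following holds.
\begin{enumerate}
\item[(i)] $W$ has no antipodal pair and meets both levels $\pm1$, and $B$ is arbitrary. The face has dimension $|W|-2+|U|-|B|$.
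\item[(ii)] $W$ consists of all $2r$ vertices at the levels $\pm1$, and $B\neq\emptyset$. The face has dimension $r-1+|U|-|B|$.
\end{enumerate}
The sum of $q^{|U|-|B|}$ over all pairs $(U,B)$ is $\sum_Uq^{|U|}y^{|\varphi(U)|}$, which factors over the distinct values of the $a_i$ to give $A$. The pairs with $B=\emptyset$ contribute $(1+2q)^{n-r}$. The sum of $q^{|W|}$ in (i) is $D_r$. Adding $q^{n-1}$ for the whole polytope gives (b).
\end{proof}

To study the graphs, group the indices into \emph{blocks} of equal $a_i$, ordered by value, and discard the top block if $r=1$. There are $c$ blocks. A path has a \emph{state} in each block, recording which of its vertices are used.
\begin{itemize}
\item In the zero block, the state lies in $\{0,\pm1,\dots,\pm z\}$.
\item In a middle block of size $m$, it is a pair in $\{0,\dots,m\}^2$ naming the negative and the positive vertex.
\item In the top block, it is a pair in $\{1,\dots,r\}^2$.
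\end{itemize}
Here $0$ stands for no vertex. A state is \emph{empty} if it uses no vertex, \emph{antipodal} if it is $(i,i)$ with $i\ne0$, and \emph{good} otherwise. A list of states is a path exactly when it has a nonempty state and the first such state is good. The path is coherent exactly when no state is antipodal.

Two paths differ by a \emph{flip} if some string contains these two paths and no others. For generic $\varphi$ this is the usual polygon flip. As $\diamond^n$ is simplicial, a flip inserts a vertex, deletes one, or replaces one by a non-antipodal vertex at the same level. So it changes one entry of one state, with $i\leftrightarrow-i$ excluded in the zero block. In each block, the graph of all states has diameter $2$.

Let $\delta$ be the diameter of the subgraph of non-antipodal states of a block. For the zero block and for a middle block of size one, $\delta=2$. For a larger middle block and for a top block of size at least three, $\delta=3$, attained by $(1,2)$ and $(2,1)$. In all these cases two good states are at distance $\delta$, and if the block has size at least two, the good states alone induce a graph of diameter $\delta$.

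\begin{proof}[Proof of Theorem \ref{cross}(c)]
By the dimensions in (i) and (ii), the edges of the MPP are the flips between coherent paths, with one addition when $r=2$. In that case the top states $(1,2)$ and $(2,1)$ are joined whenever some other state is nonempty, so we put $\delta=1$ for this block. The graph is thus the Cartesian product of the graphs of non-antipodal states, with the all-empty node deleted if $r=1$ and one edge deleted if $r=2$. The claimed diameter is $\sum\delta$. Choosing good states at distance $\delta$ in every block gives the lower bound. It remains to show that the deletions do not raise the diameter.

Let $r=2$. If one of two given paths has a nonempty state below the top, switch the top state there. Otherwise the two paths are at distance at most $3\le\sum\delta$.

Let $r=1$. If $c=1$, the graph consists of the good states of a block of size $n-1\ge2$, and has diameter $\delta$. Let $c\ge2$. If the first path is nonempty in a block $I$ and the second in a block $J\ne I$, change $J$ first and then the others. Otherwise both are empty outside a single block. A detour through a second block costs two extra steps, which is at most the value of $\delta$ for that block.
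\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}(d)]
There are $r^2(2z+1)\prod_j(m_j+1)^2$ lists of states. Among those that are empty below the level $1$, exactly $r$ are not paths. In every other non-path, the first nonempty state is antipodal and lies in a middle block. This gives the count.

The state of the first block is never antipodal. Let $\delta_1$ be the value of $\delta$ for this block. We must show that the flip graph has diameter $\delta_1+2(c-1)$. For the lower bound, take good states at distance $\delta_1$ in the first block and states at distance $2$ in all others.

For the upper bound, suppose the first states of two paths are joined by a walk of length at most $\delta_1$ that visits a good state and whose inner states are all good. Follow this walk, pausing at a good state to change all other blocks. Such a walk exists unless the first block has size one and the paths use its two different good states. In that case $c\ge2$. In the second block, any two states are joined by a walk of length at most $2$ that visits a good state. Move to that good state, take the first block through its empty state to its target, and then finish the remaining blocks. This takes at most $2c$ flips.

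Finally, each antipodal state needs one flip to be removed, and one flip makes it good. All states except the first can be antipodal at once. So the greatest distance to a coherent path is $c-1$.
\end{proof}

\end{document}
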